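\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf\Large Multilinear Hilbert Transforms and Maximal Functions along Curves with Distinct Growth Rates
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B20; Secondary 42B25.
\endgraf {\it Key words and phrases.} Multilinear Hilbert transform, multilinear maximal function, variable curve, smoothing inequality, sublevel set.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
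\maketitle

\begin{center}
\begin{minipage}{12cm}
{\small {\bf Abstract}\quad For every $n\ge2$ we prove that the $n$-linear Hilbert transform
$$H_\gamma(\vec f)(x):=\mathrm{p.\,v.}\int_{\R}f_1(x-\gamma_1(t))\cdots f_n(x-\gamma_n(t))\,\frac{dt}{t},$$
its maximal truncation and the associated maximal function map $L^{p_1}\times\dots\times L^{p_n}$ into $L^r$, where $1<p_i<\infty$, $\frac1r=\sum_i\frac1{p_i}$ and $r>\frac12$, for a class of $C^2$ curves whose components grow at distinct rates. The results cover arbitrary distinct positive real powers, the convex curves of Li and Yu and, near $t=0$, smooth curves with distinct finite orders of vanishing, which may depend on $x$. The main tool is a smoothing inequality whose proof uses no polynomial structure.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

\subsection{Main problem and main result}

Let $n\ge2$ and $\gamma=(\gamma_1,\dots,\gamma_n)$, where each $\gamma_i\in C^2(\R\setminus\{0\})$ is real valued. For $\vec f=(f_1,\dots,f_n)$, the \emph{$n$-linear Hilbert transform along $\gamma$} is
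$$H_\gamma(\vec f)(x):=\mathrm{p.\,v.}\int_{\R}\prod_{i=1}^nf_i(x-\gamma_i(t))\,\frac{dt}{t}.$$
Its \emph{maximal truncation} and the \emph{maximal function along $\gamma$} are
\begin{align*}
H^*_\gamma(\vec f)(x)&:=\sup_{0<a<b}\Big|\int_{a<|t|<b}\prod_{i=1}^nf_i(x-\gamma_i(t))\,\frac{dt}{t}\Big|,\\
M_\gamma(\vec f)(x)&:=\sup_{a>0}\frac1{2a}\int_{-a}^a\prod_{i=1}^n|f_i(x-\gamma_i(t))|\,dt.
\end{align*}
Throughout, $1<p_i<\infty$ and $\frac1r=\sum_i\frac1{p_i}$. For $n=2$, Li and Yu \cite{LY} bounded $H_\gamma$ and $M_\gamma$ for all $r>\frac12$ along a class of convex curves defined by a differential inequality. For general $n$, the results known to us concern power curves, and for $H_\gamma$ they rest on an inverse theorem for polynomial progressions \cite{GLZ}. We prove a theorem for all $n$ that needs no algebraic structure.

Our curvature condition is a sublevel set estimate. Let $\theta=(\theta_1,\dots,\theta_n)$ be a $C^2$ curve on $[1,2]$ with nonvanishing $\theta_i'$. Fix an index $k$ and a set $L\subset\{1,\dots,k-1\}$ with $d\ge1$ elements. On $U:=\theta_k([1,2])$ define $w:U\to\R^d$ by
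$$w(\theta_k(t)):=\big(\theta_i'(t)/\theta_k'(t)\big)_{i\in L}.$$
For a unit vector $b\in\R^d$, let $D_b(s,u_0,\dots,u_d)$ be the determinant of the matrix with rows
$$\big(w(u_\nu),\ b\cdot w(u_\nu+s)\big),\qquad \nu=0,\dots,d.$$
It is defined when all $u_\nu$ and $u_\nu+s$ lie in $U$. Put
$$\Sigma_\theta(\delta):=\sup_{k,L,b}\big|\{|D_b|\le\delta\}\big|.$$
This quantity is small when translates of $b\cdot w$ stay away from the span of the components of $w$. For $n=2$ its smallness says that $w$ is far from an exponential.

\begin{definition}\label{d:adm}
The curve $\gamma$ is \emph{admissible at $0$} (respectively \emph{at $\infty$}) if there are $C_0,\eps_0>0$ and an ordering of the components such that the following hold for all small (respectively large) $\tau>0$ and both signs.
\begin{enumerate}
\item[(i)] At $t=\pm\tau$ we have $C_0^{-1}\le t\gamma_i'(t)/\gamma_i(t)\le C_0$, $|t^2\gamma_i''(t)|\le C_0|\gamma_i(t)|$ and $|\gamma_i(-t)|\le C_0|\gamma_i(t)|$.
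\item[(ii)] $|\gamma_i(\tau)|\le C_0\min\{\tau,\tau^{-1}\}^{\eps_0}|\gamma_{i+1}(\tau)|$ for $i<n$.
\item[(iii)] The rescaled curve $\theta_i(t):=\gamma_i(\pm\tau t)/\gamma_i(\pm\tau)$ satisfies $\Sigma_\theta(\delta)\le C_0\delta^{\eps_0}$ for all $\delta>0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:H}
Let $\gamma$ be admissible at $0$ and at $\infty$. Suppose either that $r\ge1$, or that $r>\frac12$ and all zeros of $\gamma_i'-\gamma_l'$, $i\ne l$, in $\R\setminus\{0\}$ are simple. Then
$$\|H^*_\gamma(\vec f)\|_{r}\le C\prod_{i=1}^n\|f_i\|_{p_i}.$$
In particular, the principal value $H_\gamma(\vec f)$ exists almost everywhere and obeys the same bound.
\end{theorem}

\begin{theorem}\label{t:M}
Under the hypotheses of Theorem \ref{t:H},
$$\|M_\gamma(\vec f)\|_{r}\le C\prod_{i=1}^n\|f_i\|_{p_i}.$$
\end{theorem}

The proof does not need translation invariance, so it also gives bounds for multilinear singular Radon transforms.

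\begin{theorem}\label{t:var}
Let $\gamma_i(x,t)$ be $C^2$ on $\R\times\{0<|t|\le1\}$. Suppose that the curves $\gamma(x,\cdot)$ are admissible at $0$, with constants, ordering and range of $\tau$ independent of $x$. Suppose also that, for small $t$,
$$|\gamma_i(x,t)|\approx|\gamma_i(0,t)|,\qquad|\partial_x^k(t\partial_t)^l\gamma_i(x,t)|\ls|\gamma_i(x,t)|\quad(k+l\le2).$$
Then there is $t_0>0$ such that the conclusions of Theorems \ref{t:H} and \ref{t:M} hold for all $r>\frac12$, when $\gamma_i(t)$ is replaced by $\gamma_i(x,t)$ and all integrals are restricted to $|t|\le t_0$.
\end{theorem}

\begin{remark}\label{r:ex}
By Proposition \ref{p:ex}, the theorems apply in the following cases.
\begin{enumerate}
\item[(i)] $\gamma_i(t)=c_i|t|^{\alpha_i}$ or $c_i\,\mathrm{sgn}(t)|t|^{\alpha_i}$, with $c_i\ne0$ and arbitrary distinct real $\alpha_i>0$. Here all $r>\frac12$ are allowed.
\item[(ii)] Even or odd components such as $t^\alpha\log(1+t)$, or finite sums of positive powers, provided that the growth exponents are distinct at $0$ and distinct at $\infty$.
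\item[(iii)] $\gamma_i(x,t)=t^{d_i}a_i(x,t)$, with distinct positive integers $d_i$, where $a_i$ is smooth with bounded derivatives and $\inf|a_i|>0$. This is an instance of Theorem \ref{t:var}.
\item[(iv)] $n=2$ and $\gamma=(t,\gamma_2)$ with $\gamma_2$ as in \cite[Theorem 1.1]{LY}. Thus the two theorems of \cite{LY} are special cases.
\end{enumerate}
The threshold $\frac12$ cannot be lowered for the class as a whole; see the counterexamples in \cite{GLZ}. We do not treat infinitely flat curves, or curves with two components of the same growth.
\end{remark}

\begin{remark}
The proof has two new ingredients.
\begin{itemize}
\item[$\star$] At the scale $|t|\approx2^j$ the sizes of the components are separated by a factor $\kappa=2^{-\eps|j|}$. We prove a smoothing inequality, Theorem \ref{t:sm}, whose gain stops improving at a power of $\kappa$. This is weaker than a Sobolev estimate, but it suffices because $\kappa$ is summable in $j$.
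\item[$\star$] That inequality is proved by induction on $n$. One application of the Cauchy--Schwarz inequality removes a function. The inductive hypothesis then shows that the local frequencies of the other functions behave like independent random variables which vary slowly in space. Because the components are separated, the resulting sublevel set problem can be solved one scale at a time. No Gowers norms or degree lowering are used.
\end{itemize}
\end{remark}

\subsection{Background and motivation}

The problem has been studied in the following settings.
\begin{itemize}
\item[$\diamondsuit$] The linear theory of Hilbert transforms along curves developed from homogeneous curves to curves of finite type \cite{SW}, convex curves \cite{NVWW} and variable curves \cite{CNSW}. Theorems \ref{t:H}--\ref{t:var} take corresponding steps for multilinear operators.
\item[$\diamondsuit$] For $n=2$, the line $(t,-t)$ gives the operator of Lacey and Thiele \cite{LT}. The curved theory began with Li \cite{L2}. It was extended to polynomials by Li and Xiao \cite{LX}, and to general non-flat curves in \cite{Lie1,Lie2,GX,GaL,LY}. Christ and Zhou \cite{CZ} studied related maximal functions, and Gismondi and Pathak \cite{GP} study bilinear operators along variable curves.
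\item[$\diamondsuit$] Hu and Lie \cite{HL1,HL2} considered power curves with distinct exponents. They obtained the range $r>\frac12$ for $H_\gamma$ when $n=3$, and for $M_\gamma$ for every $n$. See also Becker and Krause \cite{BK}.
\item[$\diamondsuit$] The closest earlier result is that of Guo, Li and Zhan \cite{GLZ}. They bound $H_\gamma$ for all $n$ and $r>\frac12$ when the components are monomials of distinct degrees, and they remark that certain fractional exponents could be handled too. Their proof uses the smoothing inequality of Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW}, which builds on the method of Peluse \cite{P} for polynomial progressions.
\end{itemize}
To our knowledge, Theorem \ref{t:H} is new for irrational exponents when $n\ge4$, and Theorems \ref{t:H}--\ref{t:var} are the first such results for general non-polynomial curves when $n\ge3$.

Several of our tools come from earlier work. The passage from a smoothing inequality to a sublevel set estimate for measurable functions is due to Christ \cite{C1} and to Christ, Durcik and Roos \cite{CDR}. Christ \cite{C2} used a trilinear smoothing inequality to prove a quadrilinear one. Shifted square functions and Calder\'on--Zygmund arguments with logarithmic loss appear in \cite{Lie2,CZ,GLZ}. Lemma \ref{l:para} is a variant of the uniform paraproduct estimates of \cite{L1,GLZ}.

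\subsection{Organization and notations}

\begin{itemize}
\item[$\bullet$] Section \ref{s:2} verifies the examples and splits each dyadic piece of the operators into a main term and three parts $T_j^1,T_j^2,T_j^3$.
\item[$\bullet$] Section \ref{s:3} treats the paraproduct part $T^1$.
\item[$\bullet$] Section \ref{s:4} proves the smoothing inequality.
\item[$\bullet$] Section \ref{s:5} applies it to $T^2$ and $T^3$, and Section \ref{s:6} completes the proofs.
\end{itemize}

We write $e(x)=e^{2\pi ix}$. The letter $\sigma$ denotes a positive exponent that may decrease from line to line. The \emph{spectrum} of a function is the support of its Fourier transform. Fix a smooth even $\varphi$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Let $P_\mu$ be the multiplier with symbol $\varphi(\xi/\mu)$, and let $Q_\mu:=P_\mu-P_{\mu/2}$. The Hardy--Littlewood maximal function is $M$, and $M_qf:=(M|f|^q)^{1/q}$. We identify $(p_i)$ with the point $(1/p_i)$ and set
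$$\Omega:=\Big\{v\in(0,1)^n:\ \sum_iv_i<2\Big\}.$$
The closure of $\Omega$ is the convex hull of $0$, the unit vectors $e_a$ and the sums $e_a+e_b$, $a\neq b$. We use the complex and Marcinkiewicz interpolation theorems for multilinear operators, both of which allow $r<1$; see \cite[Section 7.2]{G}.

\section{Preliminaries}\label{s:2}

\subsection{The curve $\gamma$}

\begin{proposition}\label{p:ex}
{\rm(a)} Suppose that $|\gamma_i(-\tau)|\approx|\gamma_i(\tau)|$ and that $\gamma_i(\pm\tau t)/\gamma_i(\pm\tau)\to t^{\alpha_i}$ in $C^\infty_{\rm loc}(0,\infty)$ as $\tau\to0$ (or $\tau\to\infty$), with distinct $\alpha_i>0$. Then $\gamma$ is admissible at $0$ (or $\infty$). If the hypotheses hold uniformly in a parameter, so does the conclusion.

{\rm(b)} If $\gamma_2$ is as in \cite[Theorem 1.1]{LY}, then $(t,\gamma_2)$ satisfies the hypotheses of Theorem \ref{t:H} for all $r>\frac12$.
\end{proposition}

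\begin{proof}
(a) We have $t\gamma_i'/\gamma_i\to\alpha_i$ and $t^2\gamma_i''/\gamma_i=O(1)$, which gives (i) and (ii). In the limit $w$ has components $c_iu^{\beta_i}$, where $c_i\ne0$ and the $\beta_i=\alpha_i/\alpha_k-1$ are distinct and nonzero. Let $W$ be their span. The limiting $D_b$ is real analytic on the convex set where all $u_\nu$ and $u_\nu+s$ are positive.

Suppose that it vanishes identically, and put $g=b\cdot w$. Choose $u_1,\dots,u_d$ with $w(u_1),\dots,w(u_d)$ independent and expand along the row $\nu=0$. We find that $g(\cdot+s)\in W$ for all $s>0$, so all derivatives of $g$ lie in $W$. This is impossible. If $g$ is not a polynomial, its derivatives contain arbitrarily negative powers. If it is, one of them is a nonzero constant.

By compactness there is $q$ such that, for every $b$ and near every point of a given compact set, some directional derivative of $D_b$ of order at most $q$ is bounded below. This persists for the rescaled curves when $\tau$ is small (or large). Now (iii) follows by integrating the one-dimensional estimate $|\{|F|\le\delta\}|\ls\delta^{1/q'}$, valid on an interval where $|F^{(q')}|\gs1$; see \cite{CCW}.

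(b) Here $\gamma_2$ is even or odd, and $q:=\gamma_2'/\gamma_2''$ satisfies $q'\approx1$ and $q(t)\approx t$ for $t>0$. Moreover $1+c\le t\gamma_2'/\gamma_2\le C$; see \cite[Section 2.1]{LY}. This gives (i), (ii) and the simplicity of the zeros of $\gamma_2'-1$. Before rescaling, $w=\gamma_2'$ as a function of $t$ near $0$, and $w=1/\gamma_2'$ as a function of $\gamma_2$ near $\infty$. The second derivative of $\log w$ is $-q'/q^2$ in the first case and $(1+q')/(q\gamma_2')^2$ in the second. After rescaling, $|(\log w)''|\approx1$. Hence $|D_{\pm1}|\approx|s|\,|u_1-u_0|$, and (iii) follows.
\end{proof}

The following notion describes a single dyadic piece of the curve.

\begin{definition}\label{d:conf}
A \emph{$\kappa$-separated configuration of size $n\ge1$} is a family of maps $\Phi_i(x,t)=x+A_i\theta_i(x,t)$ on $\R\times[1,2]$, $1\le i\le n$, with $A_i>0$, such that
\begin{enumerate}
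\item[(a)] $A_i\le\kappa A_{i+1}$ for $i<n$;
\item[(b)] $|\partial_t\theta_i|\ge C^{-1}$, and $|\partial_x^k\partial_t^l\theta_i|\le C(\kappa/A_n)^k$ for $k+l\le2$;
\item[(c)] $\Sigma_{\theta(x,\cdot)}(\delta)\le C(\delta+\kappa)^{\eps}$ for all $x$ and all $\delta>0$.
\end{enumerate}
Implicit constants and exponents may depend on $n,C,\eps$, and $\kappa$ is assumed small in terms of them.
\end{definition}

Every subfamily is again a configuration, and $\partial_x\Phi_i=1+O(\kappa)$.

Configurations can be \emph{recentered}. Fix $a<n$ and solve $y=\Phi_a(x,t)$ for $x=X(y,t)$. For $l>a$,
$$\Phi_l(X,t)=y+A_l\tilde\theta_l(y,t),\qquad\tilde\theta_l(y,t)=\theta_l(X,t)-\frac{A_a}{A_l}\theta_a(X,t).$$
By the chain rule, the $\tilde\theta_l$ satisfy (b) with a larger $C$, and $\tilde\theta_l(y,\cdot)$ is within $O(\kappa)$ of $\theta_l(y,\cdot)$ in $C^1$. Hence the endpoints of $U$, the Lipschitz function $w$ and the determinant $D_b$ all change by $O(\kappa)$. So (c) holds with a larger $C$ (we may take $\eps\le1$), and the recentered maps form a $\kappa$-separated configuration of size $n-a$. In particular,
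\begin{equation}\label{e:jac}
(x,t)\mapsto(\Phi_a,\Phi_b)\ \text{ is injective with Jacobian of size }\approx A_b\qquad(a<b).
\end{equation}

\subsection{Decomposition of $H_\gamma$ and $M_\gamma$}\label{s:dec}

We treat Theorems \ref{t:H}--\ref{t:var} together by writing $\gamma_i(x,t)$ in all cases. Put
$$T_j^\pm(\vec f)(x):=\int_1^2\prod_{i=1}^nf_i\big(x-\gamma_i(x,\pm2^jt)\big)\,\frac{dt}{t}.$$
Fix a sign and drop it from the notation. Let $j$ range over a finite interval contained in $\{j\le-j_0\}$ or in $\{j\ge j_0\}$, with $j_0$ large. In Theorem \ref{t:var} only the first case occurs. All bounds will be independent of the interval.

Order the components as in Definition \ref{d:adm}. Let $A_{i,j}$ be the largest power of $2$ not exceeding $|\gamma_i(0,2^j)|$. By (i), $A_{i,j}$ is nondecreasing in $j$ and takes each value $O(1)$ times. The maps
$$\Phi_{i,j}(x,t):=x-\gamma_i(x,\pm2^jt)=:x+A_{i,j}\theta_{i,j}(x,t)$$
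form a $\kappa_j$-separated configuration with $\kappa_j=C2^{-\eps|j|}$, for a small $\eps>0$. In Theorem \ref{t:var}, condition (b) holds because $A_{n,j}\ls2^{-|j|/C_0}\ls\kappa_j$.

\begin{proposition}\label{p:single}
For exponents in $\Omega$ we have $\|T_j(\vec f)\|_r\ls\prod_i\|f_i\|_{p_i}$, uniformly in $|j|\ge j_0$. For $a\ne b$,
\begin{equation}\label{e:half}
\Big\|\int_1^2|f(\Phi_{a,j})g(\Phi_{b,j})|\,dt\Big\|_{1/2}\ls\|f\|_1\|g\|_1.
\end{equation}
Under the hypotheses of Theorem \ref{t:H}, each $T_j$ with $|j|<j_0$ is bounded as well.
\end{proposition}

\begin{proof}
For $r\ge1$, including the endpoints $p_i=1,\infty$, use Minkowski's and H\"older's inequalities. Let $a<b$ and let $Q$ be an interval of length $A_{b,j}$. By the Cauchy--Schwarz inequality and \eqref{e:jac},
$$\int_Q\Big(\int_1^2|f(\Phi_{a,j})g(\Phi_{b,j})|\,dt\Big)^{1/2}dx\ls\big(\|f\|_{L^1(CQ)}\|g\|_{L^1(CQ)}\big)^{1/2}.$$
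Summing over a tiling gives \eqref{e:half}. Interpolation then gives all of $\Omega$.

For $|j|<j_0$ and $r<1$, take a Whitney decomposition $\{J_k\}$ of $[1,2]$ relative to the finitely many zeros of the differences $\gamma_a'-\gamma_b'$. On $J_k$ the Jacobians are $\gs|J_k|$ and the displacements vary by $O(|J_k|)$. The same argument with $|Q|=|J_k|$ gives \eqref{e:half} for the integral over $J_k$, uniformly in $k$. The bounds for $r\ge1$ carry a factor $|J_k|$. So the norm at a point of $\Omega$ is $O(|J_k|^\sigma)$, and we may sum over $k$.
\end{proof}

Let $N_j:=\lfloor\eps|j|\rfloor$, so that $2^{-N_j}\approx\kappa_j$. Define $S_{i,j}:=P_{1/A_{i,j}}$ and
\begin{align*}
\Delta^0_{i,j}f(x,t)&:=S_{i,j}f(\Phi_{i,j}(x,t))-S_{i,j}f(x),\\
\Delta^m_{i,j}f(x,t)&:=Q_{2^m/A_{i,j}}f(\Phi_{i,j}(x,t))\qquad(m\ge1).
\end{align*}
Then $P_{2^{N_j}/A_{i,j}}f(\Phi_{i,j})=S_{i,j}f(x)+\sum_{m=0}^{N_j}\Delta^m_{i,j}f$. Expanding the product, we obtain
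\begin{equation}\label{e:dec}
T_j(\vec f)=(\log2)\prod_{i=1}^nS_{i,j}f_i+T_j^1(\vec f)+T_j^2(\vec f)+T_j^3(\vec f).
\end{equation}
The \emph{paraproduct part} $T^1_j$ and the \emph{oscillatory part} $T_j^2$ are the sums of the terms
\begin{equation}\label{e:terms}
\prod_{l\notin L}S_{l,j}f_l(x)\int_1^2\prod_{l\in L}\Delta^{m_l}_{l,j}f_l(x,t)\,\frac{dt}{t},\qquad0\le m_l\le N_j,
\end{equation}
with $\#L=1$ and $\#L\ge2$, respectively. The \emph{high-frequency part} is
$$T_j^3(\vec f):=T_j(\vec f)-T_j\big(P_{2^{N_j}/A_{1,j}}f_1,\dots,P_{2^{N_j}/A_{n,j}}f_n\big).$$
We shall prove, for Schwartz functions and exponents in $\Omega$, that
\begin{equation}\label{e:goal}
\Big\|\sup_{J\le J'}\Big|\sum_{j=J}^{J'}T_j^\nu(\vec f)\Big|\Big\|_r\ls\prod_{i=1}^n\|f_i\|_{p_i}\qquad(\nu=1,2,3).
\end{equation}

\subsection{Square functions}

We suppress the index $i$ here. Let $Q'_\mu$ be defined by $(Q'_\mu f)'=\mu Q_\mu f$, with the same frequency support as $Q_\mu$. For $\mu=2^m/A_j$,
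\begin{equation}\label{e:ibp}
Q_\mu f(\Phi_j)=2^{-m}(\partial_t\theta_j)^{-1}\,\partial_t\big[Q'_\mu f(\Phi_j)\big].
\end{equation}

\begin{lemma}\label{l:sq}
For $1<p<\infty$, $m\ge0$ and $t\in[1,2]$,
$$\Big\|\Big(\sum_j|\Delta_j^mf(\cdot,t)|^2\Big)^{1/2}\Big\|_p\ls(m+1)\|f\|_p.$$
The same holds with $Q'$ in place of $Q$ when $m\ge1$, and with $\partial_t\Delta_j^0$ in place of $\Delta_j^0$.
\end{lemma}

\begin{proof}
For $m=0$ we have $|\Delta^0_jf|+|\partial_t\Delta^0_jf|\ls M(A_j(S_jf)')$. The claim follows from the Fefferman--Stein and Littlewood--Paley inequalities. For $m\ge1$, the $L^2$ bound follows from Plancherel's theorem and a change of variables. The kernels are $k_j(\Phi_j(x,t)-y)$, where $k_j$ is a Schwartz bump of width $2^{-m}A_j$ and $|\Phi_j-x|\ls A_j$. In either variable, the H\"ormander integral for an increment $h$ is bounded by
\begin{equation}\label{e:hor}
\sum_j\min\Big\{1,\frac{2^m|h|}{A_j},\frac{A_j}{|h|}\Big\}\ls m+1.
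\end{equation}
Vector-valued Calder\'on--Zygmund theory completes the proof.
\end{proof}

\section{The boundedness of $T^1$}\label{s:3}

We use the following standard inequality. Let $\mu_j$ be a nondecreasing sequence of powers of $2$ taking each value $O(1)$ times, and let $F_j$ be finitely many Schwartz functions with spectrum in $\{|\xi|\approx\mu_j\}$. Then
\begin{equation}\label{e:rev}
\Big\|\sup_J\Big|\sum_{j\le J}F_j\Big|\Big\|_r\ls\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_r,\qquad0<r<\infty.
\end{equation}
Indeed, after $j$ is split into residue classes, each partial sum has the form $P_\mu\sum_jF_j$. So \eqref{e:rev} follows from the maximal and Littlewood--Paley characterizations of $H^r$; see \cite[Chapter 2]{G} and \cite[Section 2.1]{GLZ}.

\begin{lemma}\label{l:para}
Let $\mu_j,\nu_{1,j},\dots,\nu_{d,j}$ be sequences as above, and let $F_j$ have spectrum in $\{\mu_j/8\le|\xi|\le2\mu_j\}$. If $1<p,p_l<\infty$ and $\frac1r=\frac1p+\sum_l\frac1{p_l}$, then
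$$\Big\|\sup_J\Big|\sum_{j\le J}F_j\prod_{l=1}^dP_{\nu_{l,j}}f_l\Big|\Big\|_r\ls\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_p\prod_{l=1}^d\|f_l\|_{p_l}.$$
\end{lemma}

\begin{proof}
We use induction on $d$; the case $d=0$ is \eqref{e:rev}. For those $j$ with $\max_l\nu_{l,j}\le\mu_j/(16d)$, the $j$-th term has spectrum in $\{|\xi|\approx\mu_j\}$, and we apply \eqref{e:rev} and $|P_\nu f|\ls Mf$. We may therefore assume that $F_j=0$ unless $\nu_j:=\nu_{1,j}$ is the largest of the $\nu_{l,j}$ and exceeds $\mu_j/(16d)$.

Put $G_j:=\sum_{j'\le j}F_{j'}\prod_{l\ge2}P_{\nu_{l,j'}}f_l$. Its spectrum lies in $\{|\xi|\le33d\nu_j\}$. Let $\nu_j':=K\nu_j$, where $K\ge200d$ is a fixed power of $2$. Replacing $P_{\nu_j}f_1$ by $P_{\nu'_j}f_1$ causes an error at most a constant times
$$\Big(\sum_j|F_j|^2\Big)^{1/2}\Big(\sum_j|(P_{\nu_j'}-P_{\nu_j})f_1|^2\Big)^{1/2}\prod_{l\ge2}Mf_l,$$
which is acceptable. Summation by parts gives
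$$\sum_{j\le J}(G_j-G_{j-1})P_{\nu_j'}f_1=G_JP_{\nu_J'}f_1-\sum_{j<J}\ \sum_{\nu_j'<2^k\le\nu_{j+1}'}G_j\,Q_{2^k}f_1.$$
Each $k$ occurs at most once, and $G_jQ_{2^k}f_1$ has spectrum in $\{|\xi|\approx2^k\}$. By \eqref{e:rev} we are left with the $L^r$ norm of
$$\sup_j|G_j|\cdot\Big(Mf_1+\Big(\sum_k|Q_{2^k}f_1|^2\Big)^{1/2}\Big).$$
H\"older's inequality and the inductive hypothesis finish the proof.
\end{proof}

Consider the terms \eqref{e:terms} with $L=\{i\}$, and suppress $i$. With $\mu_j=2^m/A_j$, put
$$F_{j,m}:=\int_1^2Q_{\mu_j}f(\Phi_j)\frac{dt}t\quad(1\le m\le N_j),\qquad F_{j,m}:=\int_1^2\big[Q_{\mu_j}f(\Phi_j)-Q_{\mu_j}f\big]\frac{dt}t\quad(m\le0),$$
and $F_{j,m}:=0$ for $m>N_j$. The terms in question add up to $\sum_{m\in\mathbb Z}F_{j,m}\prod_{l\ne i}S_{l,j}f_l$. For $m\ge1$ we integrate by parts using \eqref{e:ibp}, and for $m\le0$ we use $|F_{j,m}|\ls2^mM(Q_{\mu_j}f)$. With Lemma \ref{l:sq}, this gives
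\begin{equation}\label{e:F}
\Big\|\Big(\sum_j|F_{j,m}|^2\Big)^{1/2}\Big\|_p\ls2^{-|m|/2}\|f\|_p.
\end{equation}

Let $\tilde Q_j:=P_{2\mu_j}-P_{\mu_j/4}$, with kernel $\tilde k_j$. If $\gamma$ does not depend on $x$, then $\tilde Q_jF_{j,m}=F_{j,m}$. In general, for $g=Q_{\mu_j}f$ and $\Phi=\Phi_j(\cdot,t)$,
$$g(\Phi(x))-\tilde Q_j(g\circ\Phi)(x)=\int\tilde k_j(u)\big[g(\Phi(x)-u)-g(\Phi(x-u))\big]\,du.$$
The two arguments of $g$ differ by $O(\kappa_j|u|)$, so the $L^p$ norm of this function is $\ls\kappa_j\mu_j^{-1}\|g'\|_p\ls\kappa_j\|f\|_p$. Hence
$$\|F_{j,m}-\tilde Q_jF_{j,m}\|_p\ls\min\{\kappa_j,2^{-|m|/2}\}\|f\|_p.$$
Every positive power of this minimum is summable in $j$ and $m$, so we may replace $F_{j,m}$ by $\tilde Q_jF_{j,m}$. By the Fefferman--Stein inequality, \eqref{e:F} still holds. Applying Lemma \ref{l:para}, with the order of $j$ reversed, and summing over $m$, we obtain \eqref{e:goal} for $\nu=1$.

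\section{A smoothing inequality for separated configurations}\label{s:4}

Throughout this section $(\Phi_l)$ is a $\kappa$-separated configuration of size $n\ge1$. Write
$$\langle F\rangle:=\sup_{x_0}\frac1{A_n}\int_{x_0}^{x_0+A_n}|F(x)|\,dx,\qquad\|f\|_*:=\sup_{a<b}\Big|\int_a^bf\Big|.$$

\begin{theorem}\label{t:sm}
Let $|f_l|\le1$ for all $l$, and let $\|f_i\|_*\le\rho A_i$ for some $i$. Then, for every interval $J\subset[1,2]$,
$$\Big\langle\int_J\prod_{l=1}^nf_l(\Phi_l(\cdot,t))\,dt\Big\rangle\ls(\rho+\kappa)^\sigma.$$
\end{theorem}

We prove this together with a version at a single frequency.

\begin{proposition}\label{p:one}
Let $1\le D\le\lambda$. Suppose that $|g_l|\le1$ and $|g_l'|\le\lambda/A_l$ for all $l$, and that $\|g_i\|_*\le A_i/\lambda$ for some $i$. Let $\omega(x,t)$ be measurable with $|\omega|\le1$ and with total variation in $t$ at most $\lambda/D$ for each $x$. Then
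$$\Big\langle\int_1^2\omega(\cdot,t)\prod_{l=1}^ng_l(\Phi_l(\cdot,t))\,dt\Big\rangle\ls(D^{-1}+\kappa)^\sigma.$$
\end{proposition}

The induction runs as follows. Theorem \ref{t:sm} for size $n-1$ implies Proposition \ref{p:one} for size $n$. Proposition \ref{p:one} for all sizes up to $n$ implies Theorem \ref{t:sm} for size $n$. The two lemmas below do not depend on this induction.

\subsection{A sublevel set estimate}

\begin{lemma}\label{l:sub}
Suppose that the $\theta_l$ do not depend on $x$, and let $0<\rho,\eta<1$. Let $a_l:\R\to\R$ be piecewise constant, with $O(1/\rho)$ jumps in each interval of length $A_l$. Let $E$ be the set of $(x,t)\in[x_0,x_0+A_n]\times[1,2]$ for which
$$\Big|\sum_{l=1}^n\theta_l'(t)\,a_l(\Phi_l(x,t))\Big|\le\eta\qquad\text{and}\qquad\max_l|a_l(\Phi_l(x,t))|\ge1.$$
Then $|E|\ls A_n(\eta+\kappa/\rho)^\sigma$.
\end{lemma}

\begin{proof}
We may assume that $\eta+\kappa/\rho$ is small and that $A_n=1$. For $n=1$ the set is then empty. Let $n\ge2$, assume the lemma for size $n-1$, and put $\delta=|E|$.

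\emph{Step 1: freezing $a_1,\dots,a_{n-1}$.} Let $h$ be uniformly distributed in $[-A_{n-1},A_{n-1}]$. By the Cauchy--Schwarz inequality on intervals of length $A_{n-1}$, the triples $(x,t,h)$ with $(x,t)\in E$ and $(x+h,t)\in E$ have probability $\gs\delta^2$. The triples with $a_n(\Phi_n+h)\ne a_n(\Phi_n)$ have probability $O(\kappa/\rho)$. On the others, the functions $a_{l,h}:=a_l(\cdot+h)-a_l$ satisfy
$$\Big|\sum_{l<n}\theta_l'(t)\,a_{l,h}(\Phi_l)\Big|\le2\eta.$$
For each fixed $h$, apply the inductive hypothesis to the functions $\eta^{-1/2}a_{l,h}$ on intervals of length $A_{n-1}$. It shows that, apart from probability $O((\eta+\kappa/\rho)^\sigma)$, these triples satisfy
\begin{equation}\label{e:close}
|a_l(\Phi_l+h)-a_l(\Phi_l)|\le\eta^{1/2}\quad\text{for all }l<n.
\end{equation}
Let $\pi(x,t)$ be the probability in $h$ of \eqref{e:close}. Either $\delta\ls(\eta+\kappa/\rho)^\sigma$ and we are done, or $\int_E\pi\gs\delta^2$.

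In the second case choose $v_1,\dots,v_{n-1}$ independently and uniformly in the interval $[-CA_{n-1},CA_{n-1}]$. Since $|\Phi_l-x|\ls A_{n-1}$ for $l<n$, each event $|a_l(x+v_l)-a_l(\Phi_l)|\le\eta^{1/2}$ has probability $\gs\pi(x,t)$. By Jensen's inequality, we can fix the $v_l$ so that all these events occur on a set $E'\subset E$ of measure $\gs\delta^{2(n-1)}$.

Put $b(x):=(a_l(x+v_l))_{l<n}$, and let $w$ be the function attached to $k=n$ and $L=\{1,\dots,n-1\}$. In the variables $x$ and $y=x+\theta_n(t)$, we have on $E'$
\begin{equation}\label{e:two}
|b(x)\cdot w(y-x)+a_n(y)|\ls\eta^{1/2},\qquad|b(x)|\gs1.
\end{equation}
The second inequality holds because otherwise the first would force $|a_l(\Phi_l)|<1$ for every $l\le n$.

\emph{Step 2: eliminating $a_n$.} By H\"older's inequality, the tuples $(x,x',y_0,\dots,y_{n-1})$ for which \eqref{e:two} holds at all points $(x,y_\nu)$ and $(x',y_\nu)$ have measure $\gs|E'|^{2n}$. Put $u_\nu=y_\nu-x$ and $s=x-x'$. Subtraction gives
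$$b(x')\cdot w(u_\nu+s)=b(x)\cdot w(u_\nu)+O(\eta^{1/2}),\qquad\nu=0,\dots,n-1.$$
Thus $|D_{b(x')/|b(x')|}(s,u_0,\dots,u_{n-1})|\ls\eta^{1/2}$. For fixed $x'$, Definition \ref{d:conf}(c) bounds the measure of such $(s,u)$ by $O((\eta^{1/2}+\kappa)^\eps)$. Hence $\delta^{4n(n-1)}\ls(\eta^{1/2}+\kappa)^\eps$.
\end{proof}

\subsection{From $L^\infty$ bounds to $L^2$ bounds}

\begin{lemma}\label{l:up}
Let $a<n$, $|\omega|\ls1$ and $0<\delta\le1$. Let $k_l$ be measures of total variation $O(1)$ with $|k_l|(\{|y|\ge RA_n\})\ls R^{-10}$ for $R\ge1$. Suppose that
$$V(\vec f)(x):=\int_1^2\omega(x,t)\prod_l(k_l*f_l)(\Phi_l(x,t))\,dt$$
satisfies $\langle V(\vec f)\rangle\ls\delta\prod_l\|f_l\|_\infty$ for all bounded $f_l$. Then
$$\|V(\vec f)\|_1\ls\delta^{1/16}\|f_a\|_2\|f_n\|_2\prod_{l\ne a,n}\|f_l\|_\infty.$$
\end{lemma}

\begin{proof}
Take $A_n=1$ and fix $f_l$, $l\ne a,n$, with $|f_l|\le1$. Let $B(u,v):=\|V(\vec f)\|_1$, where $f_a=u$ is supported in $[p,p+1]$ and $f_n=v$ is supported in $[q,q+1]$. By \eqref{e:jac} and the decay of the $k_l$,
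\begin{equation}\label{e:B1}
B(u,v)\ls(1+|p-q|)^{-10}\|u\|_1\|v\|_1.
\end{equation}
Using the hypothesis for $|x-q|\le\delta^{-1/2}$ and the decay of $k_n$ elsewhere, we also have
$$B(u,v)\ls\delta^{1/2}\|u\|_\infty\|v\|_\infty.$$
Split $u$ at height $\delta^{-1/8}\|u\|_2$, and $v$ likewise. The large parts have $L^1$ norms at most $\delta^{1/8}\|u\|_2$ and $\delta^{1/8}\|v\|_2$. So the two bounds give $B(u,v)\ls\delta^{1/8}\|u\|_2\|v\|_2$. Taking the geometric mean with \eqref{e:B1},
$$B(u,v)\ls\delta^{1/16}(1+|p-q|)^{-5}\|u\|_2\|v\|_2.$$
Now decompose $f_a$ and $f_n$ into unit intervals and sum.
\end{proof}

\subsection{Proof of Proposition \ref{p:one}}

Assume Theorem \ref{t:sm} for size $n-1$, with an exponent $\sigma'\le1$. If $n=1$, put $\sigma'=1$. Decreasing $D$, we may assume that $D\le1/\kappa$, and we may assume that $D$ is large. Set
$$S:=D^{\sigma'/8},\qquad\rho:=D^{-1/2}.$$
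Fix $x_0$. Let $\E_x$ be the average over $[x_0,x_0+A_n]$, and let $\E_s$ be the average over $[0,S]$.

{\bf Step 1: linearization.} Put $F_s(x,t):=\prod_lg_l(\Phi_l+s\,\partial_t\Phi_l/\lambda)$. Taylor's formula gives $F_0(x,t+s/\lambda)=F_s(x,t)+O(s^2/\lambda)$ when $t$ and $t+s/\lambda$ lie in $[1,2]$. Translating $t$ and using the bound on the variation of $\omega$, we get
\begin{equation}\label{e:shift}
\Big|\int_1^2\omega F_0\,dt-\int_1^2\omega F_s\,dt\Big|\ls\frac{|s|+s^2}{D}\qquad(s\in\R).
\end{equation}
Average in $s$ and apply the Cauchy--Schwarz inequality. It then suffices to show that
$$\Lambda:=\E_{s,s'}\E_x\int_1^2F_s\overline{F_{s'}}\,dt\ls D^{-\sigma}.$$

{\bf Step 2: the inductive hypothesis.} Write $\vartheta_l(t):=\theta_l(x_0,t)$. For fixed $s,s'\in[0,S]$ put
$$G_{l,t}(y):=g_l\big(y+sA_l\vartheta_l'(t)/\lambda\big)\,\overline{g_l\big(y+s'A_l\vartheta_l'(t)/\lambda\big)}.$$
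Split $[1,2]$ into $O(S^2)$ intervals $J$ of length at most $S^{-2}$, and pick $t_J\in J$. For $t\in J$ we have $G_{l,t}=G_{l,t_J}+O(S^{-1})$ and
$$F_s\overline{F_{s'}}=\prod_lG_{l,t_J}(\Phi_l)+O(S^{-1}+S\kappa).$$
Let $\mathsf E_l$ be the averaging operator over the intervals of the grid $\rho A_l\mathbb Z$. We claim that each $G_{l,t_J}$ may be replaced by $\mathsf E_lG_{l,t_J}$.

If $n=1$, this costs $O(\rho+\kappa)$, by the substitution $y=\Phi_1(x,t)$. If $n\ge2$, make the same substitution. Up to an error $O(\kappa)$, the variable $y$ is uniformly distributed in $[x_0,x_0+A_n]$. The first factor now depends on $y$ only, and the other factors are evaluated along a recentered configuration of size $n-1$. Since $\|G-\mathsf E_lG\|_*\ls\rho A_l$ for bounded $G$, Theorem \ref{t:sm} lets us replace the factors with $l\ge2$ one at a time. The cost is $O(\rho^{\sigma'})$ for each $J$. For fixed $t$, the product of these new factors is piecewise constant in $y$, with $O(A_n/(\rho A_2))$ jumps. The intervals of the grid $\rho A_1\mathbb Z$ that contain a jump or an endpoint of the range have total length $O(\kappa A_n)$. So the first factor may be replaced too, at a cost $O(\kappa)$. This proves the claim.

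Now restore $t$ in place of $t_J$. Since $\Phi_l=x+A_l\vartheta_l(t)+O(\kappa A_l)$, the points $\Phi_l$ and $x+A_l\vartheta_l(t)$ lie in the same grid interval outside a set of $x$ of relative measure $O(\kappa/\rho)$. Altogether,
\begin{equation}\label{e:ind}
\Lambda=\E_{s,s'}\E_x\int_1^2\prod_l(\mathsf E_lG_{l,t})(x+A_l\vartheta_l(t))\,dt+O\Big(\frac1S+S\kappa+S^2\rho^{\sigma'}+\frac\kappa\rho\Big).
\end{equation}
The error is $O(D^{-\sigma})$.

{\bf Step 3: local frequencies.} For an interval $Q$ of the $l$-th grid, let $\mu_{l,Q}$ be the image of the measure $|Q|^{-1}|\widehat{g_l\chi_Q}(\zeta)|^2d\zeta$ under $\zeta\mapsto\xi=A_l\zeta/\lambda$. Its mass is at most $1$. By Plancherel's theorem, on $Q$,
$$\mathsf E_lG_{l,t}=\int e\big((s-s')\vartheta_l'(t)\xi\big)\,d\mu_{l,Q}(\xi)+O\Big(\frac S{\rho\lambda}\Big).$$
Let $Q_l=Q_l(x,t)$ be the grid interval containing $x+A_l\vartheta_l(t)$. From \eqref{e:ind},
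\begin{equation}\label{e:pos}
\Lambda=\E_x\int_1^2\int_{\R^n}\Big|\E_s\,e\Big(s\sum_l\vartheta_l'(t)\xi_l\Big)\Big|^2\prod_ld\mu_{l,Q_l}(\xi_l)\,dt+O(D^{-\sigma}).
\end{equation}
The integrand is nonnegative. For an upper bound we may therefore add mass at $\xi=1$ and assume that each $\mu_{l,Q}$ is a probability measure.

By hypothesis $g_i=G'$ with $|G|\le A_i/\lambda$. Integration by parts gives
$$\widehat{g_i\chi_Q}(\zeta)=2\pi i\zeta\,\widehat{G\chi_Q}(\zeta)+O(A_i/\lambda).$$
Hence $\mu_{i,Q}([-c,c])\ls c^2+c/(\rho\lambda)$ for $0<c<1$. So the region $|\xi_i|\le S^{-1/4}$ contributes $O(D^{-\sigma})$ to \eqref{e:pos}. The region $|\sum_l\vartheta_l'\xi_l|\ge S^{-1/2}$ contributes $O(S^{-1})$.

For the remaining region, choose independent random numbers $\xi_{l,Q}$ with laws $\mu_{l,Q}$, and let $a_l:=S^{1/4}\xi_{l,Q}$ on $Q$. The contribution is at most the expected value of $|E|/A_n$, where $E$ is the set in Lemma \ref{l:sub} for the curve $\vartheta$ and $\eta=S^{-1/4}$. That lemma bounds it by $O((S^{-1/4}+\kappa/\rho)^\sigma)$. This proves Proposition \ref{p:one} for size $n$.\qed

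\subsection{Proof of Theorem \ref{t:sm}}

Assume Proposition \ref{p:one} for all sizes up to $n$. Fix $x_0$. We may cut off the $f_l$ to an interval of length $CA_n$, which does not increase $\|f_i\|_*$. Then $\|f_l\|_2^2\ls A_n$. Let $R\approx(\rho+\kappa)^{-1/2}$ be a power of $2$, which we may assume is large. Write $T(\vec f)$ for the integral in the theorem, and $\vec f_\lambda:=(P_{\lambda/A_l}f_l)_l$. Then
$$T(\vec f)=T(\vec f_R)+\sum_{\lambda=2R,4R,\dots}\big[T(\vec f_\lambda)-T(\vec f_{\lambda/2})\big].$$
The first term is $O(R\rho)$, because $\|P_{R/A_i}f_i\|_\infty\ls(R/A_i)\|f_i\|_*$.

Each difference is a sum of $n$ terms. In each of them, one function $f_k$ is replaced by $Q_{\lambda/A_k}f_k$, and every other $f_l$ by $P_{\lambda'/A_l}f_l$ with $\lambda'\in\{\lambda,\lambda/2\}$. For $l\ne k$ split
$$P_{\lambda'/A_l}=P_{\lambda/(RA_l)}+\big(P_{\lambda'/A_l}-P_{\lambda/(RA_l)}\big)$$
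and expand. In each resulting term, let $L$ consist of $k$ and the indices where the second summand is chosen.

Suppose that $L=\{k\}$. Form $F_s$ from the $n$ factors as in Step 1 above. As a function of $s$, the $k$-th factor has spectrum in $\{|\xi|\gs1\}$, and the others have spectrum in $\{|\xi|\ls1/R\}$. Thus $\int F_s\psi(s)\,ds=0$ for a fixed Schwartz function $\psi$ with integral $1$ and small spectrum. By \eqref{e:shift} with $\omega=\chi_J$ and $D=\lambda$, the term is $O(1/\lambda)$. These terms sum to $O(1/R)$.

Suppose that $\#L\ge2$. Let $b=\max L$ and $a\in L\setminus\{b\}$. The weight
$$\omega(x,t):=\chi_J(t)\prod_{l\notin L}P_{\lambda/(RA_l)}f_l(\Phi_l(x,t))$$
is bounded and has variation $O(\lambda/R)$. Apply Proposition \ref{p:one} with $D=R$ to the subconfiguration $L$, with $k$ as the distinguished index, and then apply Lemma \ref{l:up}. The $L^1(\R)$ norm of the term is
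$$\ls R^{-\sigma}\|f_{a,\lambda}\|_2\|f_{b,\lambda}\|_2,$$
where $f_{l,\lambda}$ is the Fourier restriction of $f_l$ to $\{\lambda/(2R)\le A_l|\xi|\le\lambda\}$. These sets have overlap $O(\log R)$ as $\lambda$ varies. So the sum over $\lambda$ is $O(A_nR^{-\sigma}\log R)$. This proves Theorem \ref{t:sm} for size $n$ and closes the induction.\qed

\section{The boundedness of $T^2$ and $T^3$}\label{s:5}

\subsection{The high-frequency part $T^3$}

By telescoping, $T_j^3$ is a sum of $n$ terms. In each of them one function $f_i$ is replaced by $(1-P_\mu)f_i$, with $\mu=2^{N_j}/A_{i,j}$, and the others are unchanged or smoothed. We have
$$\|(1-P_\mu)f_i\|_*\ls\mu^{-1}\|f_i\|_\infty\approx\kappa_jA_{i,j}\|f_i\|_\infty.$$
The weight $1/t$ is a superposition of indicator functions of intervals. So Theorem \ref{t:sm} and Lemma \ref{l:up} give
$$\|T_j^3(\vec f)\|_1\ls\kappa_j^\sigma\|f_1\|_2\|f_n\|_2\prod_{1<l<n}\|f_l\|_\infty.$$
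By Proposition \ref{p:single}, the $T_j^3$ are uniformly bounded at each point of the open set $\Omega$. By interpolation, the norm of $T^3_j$ at each point of $\Omega$ is $O(\kappa_j^\sigma)$. Summing over $j$ gives \eqref{e:goal} for $\nu=3$.

\subsection{The $L^2\times L^2$ estimate for $T^2$}

Fix $L$ with $\#L\ge2$ and fix $(m_l)_{l\in L}$. Put $m:=\max_lm_l$ and
$$W(\vec f):=\sum_{j:\,N_j\ge m}\Big|\int_1^2\prod_{l\in L}\Delta^{m_l}_{l,j}f_l\,\frac{dt}t\Big|.$$
We have $|S_{l,j}f_l|\ls Mf_l$, and there are at most $(m+1)^n$ choices of $(m_l)$ with maximum $m$. Hence \eqref{e:goal} for $\nu=2$ follows once we show that
\begin{equation}\label{e:W}
\|W(\vec f)\|_{s}\ls2^{-\sigma m}\prod_{l\in L}\|f_l\|_{p_l}\qquad\text{whenever}\quad\frac1s=\sum_{l\in L}\frac1{p_l}<2.
\end{equation}

We first claim that, for suitable distinct $a,b\in L$,
\begin{equation}\label{e:gain}
\|W(\vec f)\|_1\ls2^{-\sigma m}\|f_a\|_2\|f_b\|_2\prod_{l\in L\setminus\{a,b\}}\|f_l\|_\infty.
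\end{equation}
Let $L':=\{l\in L:m_l\ge1\}$. If $L'$ is empty, \eqref{e:gain} follows from Lemma \ref{l:sq}. If $L'=\{a\}$, take any other $b\in L$, integrate by parts using \eqref{e:ibp}, and apply Lemma \ref{l:sq} with $p=2$ to $f_a$ and $f_b$.

If $\#L'\ge2$, take $b=\max L'$ and another $a\in L'$. Put $1/t$ and the factors $\Delta^0_{l,j}f_l$ into the weight $\omega$. After normalization, $\omega$ is bounded and has variation $O(1)$. Apply Proposition \ref{p:one} with $D=\lambda=2^m$ to the subconfiguration $L'$, and then Lemma \ref{l:up}. Since $\kappa_j\ls2^{-m}$, the $j$-th term has $L^1$ norm
$$\ls2^{-\sigma m}\|f_{a,j}\|_2\|f_{b,j}\|_2,$$
where $f_{l,j}$ is the Fourier restriction of $f_l$ to $\{|\xi|\approx2^{m_l}/A_{l,j}\}$. These sets have bounded overlap in $j$, and \eqref{e:gain} follows.

\subsection{Estimates for $T^2$ with small loss}

For distinct $a,b\in L$ put
$$G(f_a,f_b):=\sum_j\int_1^2|\Delta^{m_a}_{a,j}f_a|\,|\Delta^{m_b}_{b,j}f_b|\,dt.$$

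\begin{lemma}\label{l:G}
For $1<p,q<\infty$ and $\frac1s=\frac1p+\frac1q$, we have $\|G(f_a,f_b)\|_s\ls(m+1)^C\|f_a\|_p\|f_b\|_q$.
\end{lemma}

\begin{proof}
For $s\ge1$, use Minkowski's inequality in $t$ and Lemma \ref{l:sq}. By Marcinkiewicz interpolation, applied after linearizing the absolute values, it remains to prove that
\begin{equation}\label{e:weak}
|\{G(f_a,f_b)>\alpha\}|\ls(m+1)^2\alpha^{-1/2}\qquad\text{if }\|f_a\|_1=\|f_b\|_1=1.
\end{equation}
For $l\in\{a,b\}$ take the Calder\'on--Zygmund decomposition $f_l=g_l+\beta_l$ at height $\alpha^{1/2}$, where $\beta_l=\sum_Q\beta_{l,Q}$. Let $Z$ be the union of the dilates $CQ$, with $C$ large. Then $|Z|\ls\alpha^{-1/2}$.

Put $\mu=2^{m_l}/A_{l,j}$ and $K(y)=\mu(1+\mu|y|)^{-3}$. Then
$$|\Delta^{m_l}_{l,j}\beta_{l,Q}(x,t)|\ls(|\beta_{l,Q}|*K)(\Phi_{l,j}(x,t)).$$
If $\mu|Q|\le1$, the cancellation of $\beta_{l,Q}$ gives an extra factor $\mu|Q|$. If $|Q|\ge A_{l,j}$ and $x\notin Z$, we may replace $K$ by $K\chi_{\{|y|\ge|Q|\}}$. Summing over $Q$ and using \eqref{e:hor}, we obtain functions $h_{l,j}\ge0$ with
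$$|\Delta^{m_l}_{l,j}\beta_l(x,t)|\ls h_{l,j}(\Phi_{l,j}(x,t))\quad(x\notin Z),\qquad\sum_j\|h_{l,j}\|_1\ls m+1.$$
Since $\|g_l\|_\infty\ls\alpha^{1/2}$ and $\|g_l\|_2^2\ls\alpha^{1/2}$, it follows that
$$\int_{\R\setminus Z}\big[G(g_a,g_b)+G(\beta_a,g_b)+G(g_a,\beta_b)\big]\ls(m+1)^2\alpha^{1/2}.$$
By \eqref{e:half},
$$\int_{\R\setminus Z}G(\beta_a,\beta_b)^{1/2}\ls\sum_j\|h_{a,j}\|_1^{1/2}\|h_{b,j}\|_1^{1/2}\ls m+1.$$
Chebyshev's inequality now gives \eqref{e:weak}.
\end{proof}

For $1<q<\infty$, H\"older's inequality applied to the kernel gives $|\Delta^{m_l}_{l,j}f(x,t)|\ls2^{m/q}M_qf(x)$, uniformly in $j$ and $t$. Therefore
$$W(\vec f)\ls2^{nm/q}\,G(f_a,f_b)\prod_{l\in L\setminus\{a,b\}}M_qf_l.$$
By Lemma \ref{l:G}, $W$ is bounded with norm $O((m+1)^C2^{nm/q})$ whenever two of the exponents are arbitrary in $(1,\infty)$ and the others equal $2q$. Any tuple allowed in \eqref{e:W} lies in the convex hull of these tuples once $q$ is large enough.

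Replace the absolute values in $W$ by unimodular functions of $j$ and $x$, which makes $W$ multilinear. By interpolation, its norm at every tuple allowed in \eqref{e:W} is $O_\eta(2^{\eta m})$ for each $\eta>0$. These tuples form an open set, so one more interpolation, with \eqref{e:gain}, gives \eqref{e:W}. This proves \eqref{e:goal} for $\nu=2$.

\section{The boundedness of $H_\gamma$ and $M_\gamma$}\label{s:6}

By \eqref{e:dec}, \eqref{e:goal} and the bound $|S_{i,j}f_i|\ls Mf_i$,
$$\Big\|\sup_{|j|\ge j_0}|T_j^\pm(\vec f)|\Big\|_r\ls\prod_i\|f_i\|_{p_i}.$$
The first term in \eqref{e:dec} is the same for both signs, so it cancels in $T_j^+-T_j^-$. Hence \eqref{e:goal} also gives
$$\Big\|\sup_{J\le J'}\Big|\sum_{J\le j\le J',\ |j|\ge j_0}(T_j^+-T_j^-)(\vec f)\Big|\Big\|_r\ls\prod_i\|f_i\|_{p_i}.$$
Both estimates were proved for Schwartz functions and finitely many $j$. They extend to the general case by density and monotone convergence.

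Under the hypotheses of Theorem \ref{t:H}, Proposition \ref{p:single} handles the finitely many $j$ with $|j|<j_0$. For Theorem \ref{t:var} we take $t_0=2^{-j_0}$, and only $j<-j_0$ occurs. Since
\begin{align*}
M_\gamma(\vec f)&\ls\sup_{j,\pm}T_j^\pm(|f_1|,\dots,|f_n|),\\
H^*_\gamma(\vec f)&\ls\sup_{J\le J'}\Big|\sum_{j=J}^{J'}(T_j^+-T_j^-)(\vec f)\Big|+\sup_{j,\pm}T_j^\pm(|f_1|,\dots,|f_n|),
\end{align*}
the estimates in all three theorems follow.

Finally, Definition \ref{d:adm}(i) shows that $|\gamma_i(t)|$ tends to $0$ at a power rate as $t\to0$, and to $\infty$ at a power rate as $|t|\to\infty$. So the principal value exists everywhere for Schwartz functions. By the bound for $H_\gamma^*$ and density, it exists almost everywhere for $f_i\in L^{p_i}$. This completes the proofs of Theorems \ref{t:H}, \ref{t:M} and \ref{t:var}.\qed

\end{document}
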